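\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bG}{{\mathbb G}}
\newcommand{\bA}{{\mathbb A}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\fc}{{\mathfrak c}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\numberwithin{equation}{section}

\begin{document}

\title[Chow rings of versal flag varieties]
{The size of the Chow rings of versal flag varieties for the spin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the maximal orthogonal Grassmannian of a versal
$Spin(2\ell+1)$-torsor, and let $d=\dim X$.
We determine the dimension of $CH^i(X)/2$ up to a polynomial factor in $\ell$
beyond the middle codimension. It is $2^{\ell-O(\log \ell)}$ when
$1/2+\epsilon\le i/d\le 3/4-\epsilon$, and for a set of ranks of positive
lower density this persists up to $i/d=1-\epsilon$.
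In these ranges the graded ring of the gamma filtration, and even the image of
algebraic cobordism in the split variety, account for only an exponentially
small part of the Chow group.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero, and let $\bG$ be a versal torsor
under the split group $Spin(2\ell+1)$ over $k$. We are concerned with the Chow ring of
the versal flag variety $\bF=\bG/B$, where $B$ is a Borel subgroup.
Chow groups are graded by codimension, and $Ch^*$ stands for $CH^*/2$.

The torsor $\bG$ defines a quadratic form of dimension $2\ell+1$. Let $X$ be its
variety of maximal isotropic subspaces, $S$ the tautological bundle, and
\[ d=\dim X=\ell(\ell+1)/2.\]
Then $\bF$ is the flag bundle of $S$, so $CH^*(\bF)$ is free of rank $\ell!$
over $CH^*(X)$. At the prime $2$, the motive of $X$ is a sum of at most $2\ell$
Tate twists of the generalized Rost motive $R(\bG)$ \cite{Pe-Se-Za}.
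Thus the problems for $\bF$, $X$ and $R(\bG)$ are the same, and we state our
results for $X$.

Let $e\in CH^1(X)$ be the ample generator and $c_j=c_j(S)$. By
$\Lambda(a,\dots,b)$ we mean $\bZ/2[a,\dots,b]/(a^2,\dots,b^2)$.
The following upper bound is known.

\begin{lemma}[\cite{Ka1}, Lemma 1.2 in \cite{Ya}]\label{upper}
There is a surjection
\[ \Lambda(c_2,\dots,c_{\ell})\otimes \bZ/2[e]\twoheadrightarrow Ch^*(X).\]
In particular $\dim Ch^i(X)\le 2^{\ell-1}$ for all $i$.
\end{lemma}

On the other side we have $\dim Ch^i(X)\ge \rho_i$, where $\rho_i$, the rank of
$CH^i(X)$, is the number of subsets of $\{1,\dots,\ell\}$ with sum $i$.
The sequence $\rho_i$ is symmetric and unimodal. Hence Lemma \ref{upper} gives
$\rho_i\le \dim Ch^i(X)\le (d+1)\rho_i$ for $i\le d/2$. Beyond the middle,
$\rho_i$ falls off while the upper bound does not, and the two differ by an
exponential factor.

Karpenko's conjecture \cite{Ka1} predicted that $CH^*(X)$ is the graded
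ring $gr_{\gamma}^*(X)$ of the gamma filtration on $K^0(X)$. This holds for
$\ell\le 5$ \cite{Ka2}. Yagita \cite{Ya} disproved it for $\ell=8,9$, and
further counterexamples were found by Baek--Karpenko \cite{Ba-Ka},
Baek--Devyatov \cite{Ba-De} (all $2$-powers $\ell\ge 8$) and
Petrov--Wohlschlager--Zolotarev \cite{Pe-Wo-Zo}.
Yagita also proposed a weaker statement (Conjecture 8.6 in \cite{Ya}; see
$\S 3$ of \cite{Pe-Wo-Zo}), which for $X$ says that
\[ res_{\Omega}:\Omega^*(X)\to \Omega^*(\bar X)\]
is injective. Here $\Omega^*$ is the $BP$-version of algebraic cobordism at the
prime $2$, and $\bar X$ is $X$ over an algebraic closure. Both conjectures would
compute $Ch^*(X)$ inside the split variety, and both would make its dimension
fall off with $\rho_i$.

We prove that it is the upper bound which is close to the truth.
Fix $0<\epsilon<1/8$. ``Large'' always means larger than a constant depending
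only on $\epsilon$.

\begin{thm}\label{size}
For all large $\ell$ we have
\[ 2^{\ell}/\ell^{6}\le \dim Ch^i(X)\le 2^{\ell-1}
\quad \text{for}\quad (1/2+\epsilon)d\le i\le (3/4-\epsilon)d.\]
If moreover a power of $2$ lies between $(1/2-\epsilon/2)d$ and
$(1/2-\epsilon/4)d$, then the same inequalities hold for
$(1/2+\epsilon)d\le i\le (1-\epsilon)d$.
\end{thm}

The ranks $\ell$ in the second statement form a set of positive lower density.
For them the exponential growth rate of $\dim Ch^i(X)$ is thus known in all
codimensions up to $(1-\epsilon)d$, apart from a window of width $\epsilon d$
at the middle.

\begin{thm}\label{compare}
Let $\ell$ be large and let $i$ be in a range given by Theorem \ref{size}.
Then each of the two subspaces
\[ Ker\big(Ch^i(X)\to gr_{\gamma}^i(X)/2\big),\qquad
Im\big(Ker(res_{\Omega})^i\to Ch^i(X)\big)\]
has codimension at most $\exp(-\epsilon^2\ell)\cdot \dim Ch^i(X)$ in $Ch^i(X)$.
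\end{thm}

So the two conjectures fail by an exponential factor for all large $\ell$.
In these codimensions almost all of $Ch^i(X)$ comes from cobordism classes which
vanish on $\bar X$, and is invisible to any test made in $\Omega^*(\bar X)$.

These theorems follow from a more precise one. For a set $I$ of positive
integers, put $c_I=\prod_{j\in I}c_j$ and $\|I\|=\sum_{j\in I}j$.

\begin{thm}\label{main}
Let $\ell$ be large, let $0\le s\le \ell/2$ be an integer, and let $m$ be a power
of $2$ with
\[ sd/\ell+m\le (1-\epsilon)d.\]
Then there is a family $\cI$ of at least $\binom{\ell}{s}/\ell^5$ subsets
$I\subset\{2,\dots,\ell\}$, each with at most $s$ elements and with
$\big|\,\|I\|-sd/\ell\,\big|\le 2\ell^{7/4}$, such that the monomials
\[ c_Ie^j \qquad (I\in \cI,\ \ 0\le j<m)\]
are linearly independent in $Ch^*(X)$.
\end{thm}

The monomials $c_Ie^{m-1}$ have codimension $sd/\ell+m+o(d)$. Hence, up to
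$\epsilon$, the hypothesis on $m$ only says that they do not vanish for
dimension reasons.

The proof treats the binary digits of the exponent of $e$ one at a time.
We twist by an involution whose fixed locus has two orbits, on which $e$
restricts to $e$ and to $e+\chi$, where $\chi$ generates $Ch^*(B\mu_2)$.
If $e^m=0$ on the fixed locus, the two restrictions of $e^m$ are $0$ and
$\chi^m$. We show that classes which tell the two orbits apart without using $e$
mostly have high degree. Then most multiples of $e^m$ have to survive.

Several ingredients are borrowed. Specialization to torsors twisted by finite
abelian subgroups is familiar from essential dimension \cite{Re-Yo}, and the
coaction of a central subgroup from group cohomology \cite{Du}. The filtration in
$\S 5$ resembles the fusion product of Feigin--Loktev \cite{Fe-Lo}. The
importance of the powers $e^{2^t-1}$ was discovered by Totaro \cite{To2}.

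{\bf Remark.}
We do not obtain a presentation of $Ch^*(X)$. For the ranks not covered by the
second part of Theorem \ref{size}, the lower bounds which Theorem \ref{main}
gives near the top codimension are weaker, and we do not know if they are sharp.
We prove nothing about zero-cycles.

The sections are arranged as follows.
In $\S 2$ we collect two facts on versal torsors.
In $\S 3$ we introduce the subgroups used in the induction.
In $\S 4$ we study the action of $SO(2a)\times SO(2b)$ on a maximal orthogonal
Grassmannian. The inductive step is in $\S 5$.
Theorems \ref{main} and \ref{size} are proved in $\S 6$, and Theorem
\ref{compare} in $\S 7$.

\section{Versal torsors}

We use equivariant Chow groups as in \cite{To1}, \cite{Ed-Gr2}.
Let $\mu=\mu_2$, and let $\chi$ be the first Chern class of its nontrivial
character. If $\mu$ acts trivially on a smooth $G$-variety $Y$, then
$Ch^*_{G\times \mu}(Y)=Ch^*_G(Y)[\chi]$.

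Let $G$ be a linear algebraic group, possibly disconnected, and $Y$ a smooth
projective $G$-variety. A $G$-torsor $E$ over a field $K\supset k$ gives a twisted
form $Y_E=(E\times Y)/G$ and a map $Ch^*_G(Y)\to Ch^*(Y_E)$. Define the ideal
\[ N(G,Y)=\bigcap_{K,E}Ker\big(Ch_G^*(Y)\to Ch^*(Y_E)\big).\]
By a versal torsor we mean the generic fiber of $GL_N\to GL_N/G$ for an embedding
$G\subset GL_N$. The next lemma is standard (cf. \cite{Ka1}).

\begin{lemma}\label{versal}
Let $E$ be versal. Then $CH_G^*(Y)\to CH^*(Y_E)$ is surjective, and
$Ch^*(Y_E)=Ch^*_G(Y)/N(G,Y)$. If $G\times\mu$ acts on $Y$, then
$Ch^*_{G\times\mu}(Y)\to Ch^*_{\mu}(Y_E)$ is also surjective.
\end{lemma}
\begin{proof}
Since $GL_N$ is open in a representation of $G$, both surjections follow from
homotopy invariance and localization. A class which vanishes on $Y_E$ vanishes
over a nonempty open subset of $GL_N/G$. Every $G$-torsor over an infinite field
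$K$ is the fiber over a $K$-point of this subset (Part I, $\S 5$ in
\cite{Ga-Me-Se}). So the class lies in $N(G,Y)$.
\end{proof}

For $G=Spin(2\ell+1)$ and its maximal orthogonal Grassmannian $Y$, we have
$CH_G^*(Y)=\bZ[e,c_2,\dots,c_\ell]$ with $c_1=-2e$. On $X$ the equality
$c(S)c(S^*)=1$ gives $c_j^2=0$ mod $2$. This recovers Lemma \ref{upper}.

\begin{lemma}\label{twist}
Let $\mu$ act on a smooth projective $K$-variety $Z$, and let $Z_t$ be its twist
over $K(t)$ by the torsor $K(\sqrt t)/K(t)$. Then the kernel of
$Ch^*_{\mu}(Z)\to Ch^*(Z_t)$ is contained in $\chi\, Ch^*_{\mu}(Z)$.
\end{lemma}
\begin{proof}
Let $\mu$ act on $\bA^1$ by sign. Then $Z_t$ is the generic fiber of
$(Z\times \bA^1)/\mu\to \bA^1/\mu$. By localization, a class in the kernel, viewed
on $Z\times\bA^1$, is the push-forward of a class $z$ on $Z\times P$ for a finite
$\mu$-stable subscheme $P\subset \bA^1$. The inclusion factors as
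\[ Z\times P\to Z\times P\times \bA^1\to Z\times \bA^1.\]
The first map is a section of an equivariant line bundle with first Chern class
$\chi$. So the class is $\chi$ times the push-forward of $z$ to $Z$.
\end{proof}

\section{Block subgroups of the even Clifford group}

In $\S\S 3$--$5$ we assume that $k$ is algebraically closed. We fix a large integer
$n$ (it will be $\ell+1$) and an integer $0\le s\le n/2$, and put
\[ \sigma=s/n,\qquad \Delta=n^{7/4},\qquad
\delta=(n+1)\binom{n}{s}\exp(-2\sqrt n).\]

Let $V$ be a nondegenerate quadratic space of dimension $2n$. The even Clifford
group $\Gamma^+(V)$ is a central extension of $SO(V)$ by $\bG_m$. Suppose that we
are given an orthogonal decomposition and Lagrangian subspaces
\[ V=V_1\perp \dots\perp V_r,\qquad \dim V_i=2n_i,\qquad L_i\subset V_i,
\qquad L=\oplus L_i.\]
We call $V_i$ a block of rank $n_i$. A {\it block group} $G$ is the preimage in
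$\Gamma^+(V)$ of a subgroup $\bar G$ with
\[ \prod SO(V_i)\subset \bar G\subset SO(V)\cap \prod O(V_i).\]
Let $Y$ be the $G$-orbit of $L$ in the variety of Lagrangian subspaces of $V$.
It is smooth and projective. Its component through $L$ is $\prod Y_i$, where
$Y_i=SO(V_i)L_i$. On $Y$ we have the tautological bundles $S_i\subset V_i$, and
the $G$-equivariant line bundle $\cO(1)$ dual to the line of pure spinors.
Put $c_{i,j}=c_j(S_i)$ and $e=c_1(\cO(1))$.

The stabilizer of $L$ in $\bar G$ is connected with Levi factor $\prod GL(L_i)$.
The central $\bG_m$ acts on $\cO(1)$ with weight $-1$, so that
$[Y/G]\cong [Y/\bar G]\times B\bG_m$. Hence
\[ Ch_G^*(Y)=A[e],\qquad
A=Ch^*_{\bar G}(Y)=\bZ/2[c_{i,j}\mid 1\le i\le r,\ 1\le j\le n_i].\]
The ring $A$ has $n$ variables. We write $\fc$ for the ideal which they generate,
in $A$ or in a quotient of $A$. As in $\S 2$, we have $c_{i,j}^2\in N(G,Y)$.

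For $m\ge 1$, let $J(G,m)\subset A$ be spanned by the coefficients of
$1,e,\dots,e^{m-1}$ in the elements of $N(G,Y)$. It is a homogeneous ideal.
The object of our induction is
\[ Q(G,m)=A/(J(G,m)+\fc^{s+1}).\]
It is spanned by square-free monomials with at most $s$ factors. For a versal
$G$-torsor $E$, Lemma \ref{versal} gives a surjection
\begin{equation}\label{surj}
Ch^*(Y_E)\twoheadrightarrow Q(G,m)[e]/(e^m).
\end{equation}

\begin{lemma}\label{base}
If $G$ has $r$ blocks, then $\dim Q(G,1)\ge 2^{-r}n^{-2}\binom{n}{s}$.
\end{lemma}
\begin{proof}
The Chow ring of $\prod Y_i$ has rank $2^{n-r}$, and it is rationally generated by
the $c_{i,j}$ ($\S 86$ in \cite{El-Ka-Me}). So $\dim Ch^*(Y_E)\ge 2^{n-r}$. Since
$\dim Y<n^2$, we have $e^{n^2}=0$ on $Y_E$. Hence the ring $C=Ch^*(Y_E)/(e)$ has
dimension at least $\lambda 2^n$, where $\lambda=2^{-r}n^{-2}$.

The graded ring of the $\fc$-adic filtration of $C$ is a quotient of an exterior
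algebra on $n$ generators. For a monomial order, its standard monomials form a
basis which is closed under taking divisors. Let $f_j$ of them have $j$ factors.
Counting pairs of a monomial and a divisor gives $(j+1)f_{j+1}\le (n-j)f_j$. So
$f_j/\binom nj$ is nonincreasing, and
\[ \dim Q(G,1)=\dim C/\fc^{s+1}=\sum_{j\le s}f_j\ge
\lambda\sum_{j\le s}\binom nj. \qedhere\]
\end{proof}

\begin{lemma}\label{tail}
Let $1\le w_1,\dots,w_n\le n$ and $\bar w=\sigma\sum w_j$. Among the subsets
$I\subset\{1,\dots,n\}$ with at most $s$ elements, at most $\delta$ satisfy
$\sum_{j\in I}w_j\ge \bar w+\Delta$, and at most $\delta$ satisfy
$\sum_{j\in I}w_j\le \bar w-\Delta$.
\end{lemma}
\begin{proof}
Choose each element independently with probability $\sigma$. By Hoeffding's
inequality \cite{Ho}, each of the two inequalities has probability at most
$\exp(-2\Delta^2/\sum w_j^2)\le\exp(-2\sqrt n)$. Since $\sigma\le 1/2$, a set with
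at most $s$ elements has probability at least $\sigma^s(1-\sigma)^{n-s}$. This is
at least $1/((n+1)\binom ns)$, because $s$ is the most likely cardinality.
\end{proof}

\section{The group $SO(2a)\times SO(2b)$}

This section concerns a single block, and its notation is local. Let
$V=V'\perp V''$ with $\dim V'=2a$, $\dim V''=2b$ and $a\ge b\ge 2$. Choose
hyperbolic bases of $V'$ and $V''$. They give a maximal torus $T$ of
\[ H=SO(V')\times SO(V'')\]
and a $T$-fixed Lagrangian $L=L'\oplus L''$. Put $Y=SO(V)L$. Let $\tau\in SO(V)$
be the involution which exchanges one hyperbolic pair of basis vectors in $V'$ and
one in $V''$. It normalizes $H$ and $T$, so it acts on $CH_H^*(Y)$ and
$CH_T^*(Y)$.

For $0\le j\le b$, put
\[ O_j=\{U\in Y\mid \dim U\cap V''=j\},\qquad
Z_j=\{(W,U)\mid U\in Y,\ W\subset U\cap V'',\ \dim W=j\}.\]
The variety $Z_j$ is smooth, since it is a bundle of orthogonal Grassmannians over
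the variety $OG(j,V'')$ of isotropic $j$-planes. The projection $\pi_j:Z_j\to Y$
has image $\bigcup_{i\ge j}O_i$, and it is an isomorphism over $O_j$.

Put $h=b-j$. A point $U\in O_j$ is given by $W=U\cap V''$, by $W'=U\cap V'$ of
dimension $a-h$, and by an anti-isometry $W^{\perp}/W\cong W'^{\perp}/W'$ (the
complements are taken in $V''$ and $V'$). For $h>0$, the condition $U\in Y$ selects
one of the two components of anti-isometries. So $O_j$ is one $H$-orbit, and the
stabilizer has Levi factor
\[ GL(W')\times GL(W)\times SO(2h).\]
The stratum $O_b$ is the union of the two closed orbits $F=HL$ and $\tau F$.

\begin{lemma}\label{kunneth}
For every quotient stack $\mathcal Y$, the product map
$CH_*([Y/H])\otimes CH_*(\mathcal Y)\to CH_*([Y/H]\times \mathcal Y)$ is
surjective. The same holds with $SO(V)$ in place of $H$.
\end{lemma}
\begin{proof}
Call a quotient stack good if it has this property. Products and open substacks of
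good stacks are good, and so are vector bundles over good stacks and stacks
stratified by good stacks. The stack $BGL_N$ is good, and unipotent radicals of
stabilizers do not matter. So it suffices to treat $BSO(N)$. We use the
stratification of \cite{Mo-Vi}.

The stack $BO(N)$ is open in a vector bundle over $BGL_N$, so it is good. For
$SO(N)$ the cases $N\le 2$ are clear. For $N\ge 3$, the stack of nonzero vectors in
the standard representation has two strata. The isotropic vectors form an orbit
whose stabilizer has Levi factor $SO(N-2)$. The anisotropic vectors form an open
substack of a line bundle over $BO(N-1)$. By induction both are good. Thus the
product map for $BSO(N)$ is surjective modulo the top Chern class, and hence it is
surjective by induction on the codimension.
\end{proof}

We also need the following theorem of Field (\cite{Fi}; see also \cite{Mo-Vi}).
The class $y_h$ in it is due to Edidin--Graham \cite{Ed-Gr1}.

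\begin{thm}[Field]\label{field}
The ring $CH^*(BSO(2h))$ is generated by the Chern classes of the standard
representation and by a class $y_h$, whose restriction to a maximal torus is
$\pm 2^{h-1}t_1\cdots t_h$.
\end{thm}

On $F$ the tautological bundle is $S=S'\oplus S''$, and $Ch_H^*(F)$ is the polynomial
ring on $c_j'=c_j(S')$ and $c_j''=c_j(S'')$. Let $\mu$ be the central subgroup of $H$
generated by $-1$ on $V''$. It acts trivially on $F$. Put
$\Lambda=\Lambda(c_1',\dots,c_a',c_1'',\dots,c_b'')$, and define
\[ \psi:CH_H^*(Y)\to Ch_H^*(F)\to Ch^*_{H\times\mu}(F)=Ch_H^*(F)[\chi]
\to \Lambda[\chi].\]
The middle map is induced by the multiplication $H\times \mu\to H$. It adds $\chi$
to each Chern root of $S''$. Since $Ch_H^*(F)$ embeds in $Ch^*(BT)$, the element
$\psi(z)$ depends only on the image of $z$ in $Ch_T^*(Y)$.

Let $B\subset \Lambda[\chi]$ be the subring generated by $\chi$ and the
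$\psi(c_j(S))$. The normal bundle of $F$ is $S'^*\otimes S''^*$. Let
$\eta\in\Lambda[\chi]$ be the image of its top Chern class, of degree $ab$, and put
\[ \Theta=\chi^{-4(a+b)}\,\eta\,\Lambda[\chi]\subset \Lambda[\chi^{\pm1}].\]

\begin{lemma}\label{ringB}
The elements $\tilde c_j=\psi(c_j(S))-\binom bj\chi^j$, $1\le j\le a+b$, lie in
$\fc\Lambda[\chi]$, and their square-free monomials span $B$ over $\bZ/2[\chi]$.
Moreover $B[\chi^{-1}]=\Lambda[\chi^{\pm 1}]$.
\end{lemma}
\begin{proof}
Put $f'(t)=\sum_{j\ge1}c_j't^{a-j}$ and $f''(t)=\sum_{j\ge 1}c_j''t^{b-j}$. Then
\[ \sum_j\tilde c_jt^{a+b-j}=f'(t)(t+\chi)^b+t^af''(t+\chi)+f'(t)f''(t+\chi).\]
So $\tilde c_j\in\fc\Lambda[\chi]$, and hence $\tilde c_j^2=0$. The polynomials $t^a$
and $(t+\chi)^b$ have resultant $\chi^{ab}$. Therefore the $\tilde c_j$ span
$\fc/\fc^2$ once $\chi$ is inverted. The last claim follows, as $\fc$ is nilpotent.
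\end{proof}

\begin{lemma}\label{block}
For $z\in CH_H^*(Y)$, we have $\psi(z)\in B+\Theta$ and $\psi(z-\tau z)\in \Theta$.
\end{lemma}
\begin{proof}
We claim that $CH_H^*(Y)$ is spanned by classes of three kinds:
\begin{enumerate}
\item polynomials in the Chern classes of $S$, $V'$ and $V''$;
\item classes which vanish in $Ch_T^*(Y)$;
\item push-forwards from $Z_{b-1}$ and $Z_b$.
\end{enumerate}

By localization, it suffices to lift additive generators of $CH_H^*(O_j)$ to $Z_j$
and to push them forward, for $h=b-j\ge 2$. On $O_j$ we have
$0\to W'\to S\to W^{\perp}\to 0$ and $V''/W^{\perp}\cong W^*$. By Theorem
\ref{field}, the ring $CH_H^*(O_j)$ is therefore generated by the Chern classes of
$S,W,V''$ and by $y_h(W^{\perp}/W)$. All of these are defined on $Z_j$.

In the Grassmann bundle $p:Gr(j,S)\to Y$, the variety $Z_j$ is the zero scheme of
the projection $W\to V'$. Its codimension is
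$\dim OG(j,V)-\dim OG(j,V'')=2aj$, which is the expected one. So for a polynomial
$f$ in the Chern classes above,
\[ \pi_{j*}(f)=p_*\big(f\cdot c_{2aj}(W^*\otimes V')\big)\]
is of kind (1). The class $y_h(W^{\perp}/W)$ comes from $OG(j,V'')$. By Theorem
\ref{field} it becomes divisible by $2^{h-1}$ on the complete flag variety of
$SO(V'')$. The pull-back of $Ch_T^*(OG(j,V''))$ to this flag variety is injective, by
the Schubert bases. As $h\ge 2$, the class vanishes in $Ch_T^*(Z_j)$. Hence its
multiples push forward to classes of kind (2). This proves the claim.

The map $\psi$ sends $c(V')=c(S')c(S'^*)$ to $1$ and $c(V'')$ to $(1+\chi)^{2b}$. So
it sends classes of kind (1) into $B$, and these classes are fixed by $\tau$. The
kinds (2) and (3) are stable under $\tau$, and $\psi$ kills kind (2). It remains to
see that $\psi$ sends kind (3) into $\Theta$.

For $Z_b=F\sqcup\tau F$ this is the self-intersection formula. In $Z_{b-1}$, the
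preimage of $F$ is the projective bundle $p:\tilde F\to F$ of hyperplanes
$W\subset S''$. Its normal bundle is $S'^*\otimes (S''/W)^*$. By the excess
intersection formula ($\S 6.3$ in \cite{Fu}),
\[ (\pi_{b-1})_*(f)|_F=p_*\big(f|_{\tilde F}\cdot v\big),\qquad
v=c_{a(b-1)}(S'^*\otimes W^*).\]
Pull back along $H\times\mu\to H$, and compute modulo the squares of the
$c_j',c_j''$. Let $\xi=c_1(S''/W)\in Ch^1_H(\tilde F)$. Squaring the projective
bundle relation gives $\xi^{2b}=0$. We have $uv=\eta$, where
\[ u=\sum_{j=0}^ac_j'(\xi+\chi)^{a-j},\qquad u^2=(\xi+\chi)^{2a}.\]
Take a power $q$ of $2$ with $2a\le q<4a$. Then $(\xi+\chi)^q=\chi^q$, so $u$ divides
$\chi^q$. Thus $\eta$ divides $\chi^qv$, and the projection formula gives
$\chi^q\psi((\pi_{b-1})_*f)\in\eta\Lambda[\chi]$.
\end{proof}

\section{Twisting by an involution}

We return to the notation of $\S 3$. Let $G$ be a block group with $r$ blocks, and
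let $\Sigma\subset\{1,\dots,r\}$ be nonempty. For $i\in\Sigma$, split
\[ V_i=V_i'\perp V_i'',\qquad L_i=L_i'\oplus L_i''\]
into blocks of ranks $a_i\ge b_i\ge 2$, and put $V''=\oplus_{i\in\Sigma}V_i''$. Let
$\bar G'$ consist of the elements of $\bar G$ which preserve all $V_i',V_i''$ and
have determinant $1$ on $V''$. Its preimage $G'$ is a block group for the finer
decomposition. We call it a {\it refinement} of $G$, and put $Y'=G'L\subset Y$.

\begin{thm}\label{step}
Let $m$ be a power of $2$. Suppose that
\[ (1-\sigma)a_ib_i\ge 3\Delta\quad (i\in \Sigma),\qquad
(1-\sigma)\sum_{i\in\Sigma}a_ib_i\ge m+3\Delta.\]
Then $\dim Q(G,2m)\ge \dim Q(G',m)-2^r\delta$.
\end{thm}

The rest of this section is the proof. Write $Q'=Q(G',m)$. For $i\in \Sigma$, we
have the objects $H_i,T_i,\tau_i,\Lambda_i,\psi_i,B_i,\eta_i,\Theta_i$ of $\S 4$.
For $i\notin\Sigma$, put $H_i=SO(V_i)$ and
$\Lambda_i=\Lambda(c_{i,1},\dots,c_{i,n_i})$. Let $T_i$ be a maximal torus fixing
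$L_i$, put $B_i=\Lambda_i[\chi]$, and let $\psi_i:CH^*_{H_i}(Y_i)\to B_i$ be the
obvious map.

The ring $Q'$ is a quotient of $\otimes\Lambda_i$. As in $\S 4$, we restrict to the
point $L$ and add $\chi$ to the Chern roots of all $S_i''$. This defines
\[ \psi:CH^*_{\bar G'}(Y)\to Q'[\chi].\]
For $\Sigma'\subset \Sigma$, define $\bZ/2[\chi]$-submodules of $Q'[\chi^{\pm1}]$ by
\[ M_{\Sigma'}=\prod_{i\in\Sigma'}\Theta_i\cdot\prod_{i\notin\Sigma'}B_i,\qquad
B=M_{\emptyset},\qquad M=\sum_{\Sigma'\ne\Sigma}M_{\Sigma'}+\chi^{-m}M_{\Sigma}.\]
Fix $i_0\in\Sigma$ and put $\tau=\tau_{i_0}$. It lies in $\bar G$ and normalizes
$\bar G'$, so it acts on $CH^*_{\bar G'}(Y)$.

The second claim of the next lemma is the reason for using disconnected groups.
It lets all blocks in $\Sigma$ contribute to the same power $e^m$.

\begin{lemma}\label{product}
For $z\in CH^*_{\bar G'}(Y)$, we have $\psi(z)\in M$ and
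$\psi(z-\tau z)\in M_{\Sigma}$.
\end{lemma}
\begin{proof}
Let $R_i$ be the image of $CH^*_{H_i}(Y_i)$ in $CH^*_{T_i}(Y_i)$. It is a free abelian
group of finite rank in each degree, and $\psi_i$ is defined on it. By Lemma
\ref{kunneth}, the image $w$ of $z$ in
\[ CH^*_{\prod T_i}\Big(\prod Y_i\Big)=\otimes\, CH^*_{T_i}(Y_i)\]
lies in $\otimes R_i$. The element $\psi(z)$ is the image of $(\otimes\psi_i)(w)$, so the
first claim follows from Lemma \ref{block}.

For $i\in \Sigma$ we have $\tau\tau_i\in\bar G'$, so $\tau\tau_iw=w$. Hence
\[ u:=(1-\tau)w=(1-\tau_i)w\qquad\text{for all } i\in\Sigma.\]
Put $R_i^-=Ker(1+\tau_i)\subset R_i$ for $i\in\Sigma$, and $R_i^-=R_i$ otherwise.
These are direct summands as abelian groups. As $\tau_iu=-u$ for all $i\in\Sigma$,
we have $u\in\otimes R_i^-$.

Fix $i\in\Sigma$, and apply retractions $R_j\to R_j^-$ for all $j\ne i$ to the equation
$u=(1-\tau_i)w$. We see that $u$ lies in the subgroup of $\otimes R_j^-$ in which the
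$i$-th factor is replaced by $(1-\tau_i)R_i$. Now reduce modulo $2(\otimes R_j^-)$.
In a tensor product of vector spaces, the subspaces obtained by shrinking one
factor at a time intersect in the product of the shrunken factors. Hence
\[ u\in \bigotimes_{i\in\Sigma}(1-\tau_i)R_i\otimes\bigotimes_{i\notin\Sigma}R_i
\ +\ 2\bigotimes_i R_i.\]
The second claim now follows from Lemma \ref{block}.
\end{proof}

\begin{lemma}\label{relations}
The map $\psi$ induces a surjection $Q(G,2m)\to (B+\chi M)/\chi M$.
\end{lemma}
\begin{proof}
Let $\iota\in G'$ be the lift of $-1_{V''}$ which acts trivially on the fiber of
$\cO(1)$ at $L$. It has order $2$, and we identify $\mu$ with the group that it
generates. Up to a scalar, $\iota$ is the Clifford product of an orthogonal basis of
$V''$. So
\[ g\iota g^{-1}=\det(g|V'')\,\iota\]
for $g\in\Gamma^+(V)$ preserving $V''$. Thus $\iota$ is central in $G'$, and it
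anticommutes with the lifts of $\tau$.

Let $G'\times\mu$ act on $Y$ and $\cO(1)$ through the multiplication
$G'\times\mu\to G$. Then
\[ Ch^*_{G'\times\mu}(Y)=Ch^*_{\bar G'\times\mu}(Y)[e]=Ch^*_{\bar G'}(Y)[\chi,e],\]
where $Ch^*_{\bar G'}(Y)$ is pulled back by the multiplication
$\bar G'\times\mu\to\bar G'$. Indeed, the first equality is as in $\S 3$. The second
holds because the automorphism $(g,u)\mapsto(gu,u)$ of $\bar G'\times\mu$ makes the
second factor act trivially.

The actions of $\tau$ and $\mu$ on $Y$ commute. So $\tau$ gives an automorphism of the
pair $(G'\times\mu,Y)$, acting by conjugation on $G'$ and by the identity on $\mu$.
The induced automorphism of the ring above fixes $\chi$ and the image of $A$. Since
the lifts of $\tau$ anticommute with $\iota$, it satisfies
\[ \tau(e)=e+\chi.\]

The group $\mu$ acts trivially on $Y'$. Restriction to $Y'$ gives a homomorphism
\[ \Phi:Ch^*_{G'\times\mu}(Y)\to Ch^*_{G'}(Y')[\chi]\to Q'[\chi,e]/(e^m).\]
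It is $\psi$ on $Ch^*_{\bar G'}(Y)$, and it sends $\chi$ to $\chi$ and $e$ to $e$.

Let $E$ be a versal $G'$-torsor, over a field $K$. By \eqref{surj}, $\Phi$ factors
through $Ch^*_{\mu}(Y'_E)=Ch^*(Y'_E)[\chi]$, and hence through $Ch^*_{\mu}(Y_E)$. The
same is true of $\Phi\circ\tau$. Indeed, this map is given by restriction to
$\tau Y'$, and $\tau$ identifies $N(G',\tau Y')$ with $N(G',Y')$.

Now let $x=\sum x_je^j\in N(G,Y)$, with $x_j\in A$. The variety $(Y_E)_t$ of Lemma
\ref{twist} is the twist of $Y$ by a $G$-torsor over $K(t)$, so $x$ vanishes on it.
By Lemmas \ref{twist} and \ref{versal}, there is
\[ z=\sum z_je^j,\qquad z_j\in Ch^*_{\bar G'}(Y)[\chi],\]
such that $x=\chi z$ in $Ch^*_{\mu}(Y_E)$. Let $0\le j<m$. Apply $\Phi$ and take the
coefficient of $e^j$. With $\psi$ extended linearly in $\chi$, we get
\begin{equation}\label{first}
\psi(x_j)=\chi\,\psi(z_j).
\end{equation}
Next apply $\Phi\circ\tau$, and use the basis $1,e+\chi,\dots,(e+\chi)^{m-1}$. Since
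$m$ is a power of $2$, we have $(e+\chi)^m=\chi^m$ in the target. Hence
\begin{equation}\label{second}
\sum_{h\ge0}\chi^{hm}\psi(x_{j+hm})=\chi\sum_{h\ge 0}\chi^{hm}\psi(\tau z_{j+hm}).
\end{equation}
Subtracting \eqref{first} from \eqref{second} and dividing by $\chi^m$, we find
\begin{align*}
\psi(x_{j+m})={}&\chi\cdot\chi^{-m}\psi(\tau z_j-z_j)
+\chi\sum_{h\ge1}\chi^{(h-1)m}\psi(\tau z_{j+hm})\\
&+\sum_{h\ge 2}\chi^{(h-1)m}\psi(x_{j+hm}).
\end{align*}
By Lemma \ref{product}, both $\psi(x_j)$ and $\psi(x_{j+m})$ lie in $\chi M$.
Therefore $\psi(J(G,2m))\subset\chi M$.

By Lemma \ref{ringB}, each $\psi(c_{i,j})$ is congruent modulo $\chi B$ to an element
of $B\cap\fc Q'[\chi]$. As $\fc^{s+1}=0$ in $Q'$, we get
$\psi(\fc^{s+1})\subset\chi B$. Finally, $\psi(A)$ spans $B$ over $\bZ/2[\chi]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{step}]
By Lemma \ref{ringB}, the module $M_{\Sigma'}$ is spanned over $\bZ/2[\chi]$ by the
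products of $\prod_{i\in\Sigma'}\chi^{-4n_i}\eta_i$ with the square-free monomials in
$n$ variables. For $i\in\Sigma'$ the variables have degrees
$1,\dots,a_i,1,\dots,b_i$. For $i\notin\Sigma'$ they have degrees $1,\dots,n_i$. All
variables lie in $\fc Q'[\chi]$, so only monomials with at most $s$ factors are
needed.

Put $w_0=\sigma\sum_i\binom{n_i+1}2$. Since
$\binom{n_i+1}2-\binom{a_i+1}2-\binom{b_i+1}2=a_ib_i$, Lemma \ref{tail} applies to the
degrees of these generators, with the center
\[ w_0+\sum_{i\in\Sigma'}\big((1-\sigma)a_ib_i-4n_i\big).\]
We have $4n\le\Delta$. By the hypotheses, this center is at least $w_0+2\Delta$ when
$\Sigma'\ne\emptyset$. For $\Sigma'=\Sigma$ this remains true after multiplication by
$\chi^{-m}$.

Let $\nu=\lfloor w_0+\Delta\rfloor$. Then at most $\delta$ of the generators of $B$ have
degree $>\nu$, and at most $(2^r-1)\delta$ of the other generators of $M$ have degree
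$\le\nu$.

By Lemma \ref{ringB}, $B[\chi^{-1}]=Q'[\chi^{\pm1}]$, and this has dimension $\dim Q'$
in every degree. Hence
\[ \dim M^{\nu}\ge\dim B^{\nu}\ge\dim Q'-\delta.\]
The module $M$ is bounded below and has no $\chi$-torsion, so
$\dim (M/\chi M)^{\le\nu}=\dim M^{\nu}$. The image of $B$ has codimension at most
$(2^r-1)\delta$ in $(M/\chi M)^{\le \nu}$. Thus it has dimension at least
$\dim Q'-2^r\delta$, and Lemma \ref{relations} finishes the proof.
\end{proof}

\section{$Spin(2\ell+1)$ for large $\ell$}

Put $n=\ell+1$, and let $s$ and $m=2^t$ be as in Theorem \ref{main}. Since
$\sigma\le s/\ell$ and $d\le n^2/2$, we have
\[ m\le (1-\sigma)(1-\epsilon)n^2/2.\]
Let $G_0=\Gamma^+(V)$ over $\bar k$, regarded as a block group with one block. Fix an
integer $\kappa$, depending only on $\epsilon$, with $2^{\kappa}\ge 200/\epsilon^2$.

\begin{lemma}\label{tower}
There is a chain of refinements $G_0\supset G_1\supset\dots\supset G_t$, with at most
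$2^{\kappa}+t$ blocks at the end, such that the $j$-th refinement satisfies
\[ a_ib_i\ge 6\Delta\quad(i\in\Sigma),\qquad
\sum_{i\in\Sigma}a_ib_i\ge(1-\epsilon)\frac{n^2}{2^{j+1}}+6\Delta.\]
\end{lemma}
\begin{proof}
Put $n_0=\lfloor\epsilon n/8\rfloor$ and $p=\lfloor(n-n_0)/2^{\kappa}\rfloor$. For
large $n$ we have $(2^{\kappa}p)^2\ge(1-\epsilon/2)n^2$.

At a step $j\le\kappa$, we split all $2^{j-1}$ blocks, with $b_i=2^{\kappa-j}p$. Then
$a_i\ge b_i$, and
\[ \sum a_ib_i\ge (2^{\kappa}p)^2/2^{j+1}\ge(1-\epsilon/2)n^2/2^{j+1}.\]
Both inequalities hold, because $\Delta=o(n^2)$. After $\kappa$ steps, one block has
rank $n-(2^{\kappa}-1)p\ge n_0$.

At a step $j>\kappa$, we split only what remains of this block, with
\[ b=\lceil (n^2/2^j+12\Delta)/n_0\rceil.\]
Since $t\le 2\log_2n$, the sum of all these $b$ is at most
\[ n^2/(2^{\kappa}n_0)+o(n)\le\epsilon n/25+o(n)\le n_0/2.\]
So at each step $a\ge n_0/2\ge b$, and $ab\ge n^2/2^{j+1}+6\Delta$.
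\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $1-\sigma\ge1/2$, Theorem \ref{step} applies to the $j$-th refinement, with
$m/2^j$ in place of $m$. Let $r$ be the number of blocks of $G_t$, so that
$2^r\le 2^{2^{\kappa}}n^2$. Using Lemma \ref{base} for $G_t$, we get
\[ \dim Q(G_0,m)\ge\dim Q(G_t,1)-t\,2^r\delta
\ge 2^{-2^{\kappa}}n^{-4}\binom ns-t\,2^r\delta.\]

Choose a basis of $Q(G_0,m)$ consisting of monomials $c_I$, where
$I\subset\{1,\dots,n\}$ has at most $s$ elements. Discard those $I$ for which $\|I\|$
differs from $\sigma\binom{n+1}2=sd/\ell+s/2$ by $\Delta$ or more. By Lemma \ref{tail}
we lose at most $2\delta$ sets. Let $\cI$ be the remaining family. The ratio
$\delta/\binom ns$ does not depend on $s$, and it decays faster than any power of
$n$. So for large $\ell$, the family $\cI$ has at least $\binom{\ell}{s}/\ell^5$
members, and they satisfy the stated bound on $\|I\|$.

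Let $E$ be a versal $G_0$-torsor. By \eqref{surj}, the $c_Ie^j$ with $I\in\cI$ and
$j<m$ are independent in $Ch^*(Y_E)$. It remains to pass from $Y_E$ to $X$.

The variety $Y_E$ is a component of the maximal orthogonal Grassmannian of a form $q$
of dimension $2\ell+2$ with trivial discriminant and Clifford invariant. After
scaling, $q=q_1\perp\langle-1\rangle$. Then $q_1$ has trivial discriminant and
Clifford invariant, so it comes from a $Spin(2\ell+1)$-torsor. Intersection with the
underlying space of $q_1$ identifies $Y_E$ with the maximal orthogonal Grassmannian
of $q_1$ ($\S 85$ in \cite{El-Ka-Me}). The two tautological bundles differ by a trivial
line bundle, and the classes $e$ agree.

In particular $c_1=c_n=0$ in $Ch^*(Y_E)$, so every $I\in\cI$ lies in
$\{2,\dots,\ell\}$. By Lemma \ref{versal} for $Spin(2\ell+1)$, a relation among the
$c_Ie^j$ in $Ch^*(X)$ would also hold in $Ch^*(Y_E)$. Hence there is none.
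\end{proof}

\begin{proof}[Proof of Theorem \ref{size}]
The upper bound is Lemma \ref{upper}. Apply Theorem \ref{main} with $\epsilon/4$ in
place of $\epsilon$, with $s=\lfloor\ell/2\rfloor$, and with $m$ the largest power of
$2$ not exceeding $(1/2-\epsilon/4)d$. Since $\binom{\ell}{s}\ge2^{\ell}/\ell$, the
family $\cI$ has at least $2^{\ell}/\ell^6$ members. Each of them has
$\|I\|=d/2+o(d)$.

We always have $m>(1/4-\epsilon/8)d$, and in the second case
$m\ge(1/2-\epsilon/2)d$. So for $i$ in the stated ranges we have $0\le i-\|I\|<m$ for
all $I\in\cI$. The elements $c_Ie^{i-\|I\|}$ are independent in $Ch^i(X)$.
\end{proof}

\section{The gamma filtration and algebraic cobordism}

The ring $CH^*(X)$ is generated by Chern classes. So the gamma filtration of $K^0(X)$
is the filtration by codimension of support, and there is a surjection
$CH^*(X)\to gr^*_{\gamma}(X)$ (\cite{Ka1}, $\S 4$ in \cite{Ya}). The map
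$\Omega^i(X)\to Ch^i(X)$ is also surjective \cite{Le-Mo}.

\begin{lemma}\label{small}
Let $\ell$ be large and $i\ge(1/2+\epsilon)d$. Then the group $gr^i_{\gamma}(X)$ and the
$\bZ_{(2)}$-module $res_{\Omega}(\Omega^i(X))$ are each generated by at most
$2^{\ell}\exp(-5\epsilon^2\ell/4)$ elements.
\end{lemma}
\begin{proof}
We have $\sum_{j\le\ell}j^2=d(2\ell+1)/3$. Hoeffding's inequality gives
\[ \rho:=\sum_{j\ge i}\rho_j\le 2^{\ell}\exp\Big(-\frac{6\epsilon^2d}{2\ell+1}\Big)
\le2^{\ell}\exp(-3\epsilon^2\ell/2).\]
By Panin \cite{Pa}, $K^0(X)$ embeds in $K^0(\bar X)$. So the $i$-th term of its
filtration embeds in that of $K^0(\bar X)$, which is free abelian of rank $\rho$.
Hence $gr_{\gamma}^i(X)$ has at most $\rho$ generators.

Since $\bar X$ is cellular, $\Omega^*(\bar X)$ is free over
$\bZ_{(2)}[v_1,v_2,\dots]$, with $\rho_j$ generators in degree $j$. Here $v_h$ has
degree $1-2^h$. There are at most $(d+1)^{\log_2(d+1)}$ monomials in the $v_h$ of
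degree $\ge-d$. So $\Omega^i(\bar X)$ is a free $\bZ_{(2)}$-module of rank at most
$\rho\cdot\exp(O(\log^2\ell))$, and the same holds for its submodules.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
The quotient of $Ch^i(X)$ by the first subspace is $gr^i_{\gamma}(X)/2$. The quotient by
the second is a quotient of $res_{\Omega}(\Omega^i(X))$. By Lemma \ref{small} and
Theorem \ref{size}, each has dimension at most
\[ \ell^6\exp(-5\epsilon^2\ell/4)\cdot\dim Ch^i(X)
\le\exp(-\epsilon^2\ell)\cdot\dim Ch^i(X).\qedhere\]
\end{proof}

\end{document}
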